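\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{ramseythm}{Ramsey's Theorem}
\newtheorem*{mainagain}{Theorem~\ref{main}}

\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\sloppy

\title{A short proof of the grid theorem for vertex-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen, Kwon, McCarty, and Wollan showed that excluding a circle graph as a
vertex-minor bounds the rank-width. We give a short proof of their theorem from
Ramsey's Theorem and two standard lemmas on cut-rank.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the following theorem of Geelen, Kwon, McCarty,
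and Wollan~\cite{GKMW}.

\begin{theorem}
\label{main}
For every circle graph $H$ there is an integer $r$ such that all graphs of
rank-width at least $r$ have a vertex-minor isomorphic to $H$.
\end{theorem}

\noindent The definitions can be found in Sections~\ref{sec:prelim}
and~\ref{sec:circle}.

Theorem~\ref{main} is the counterpart, for vertex-minors, of the Grid Theorem
of Robertson and Seymour~\cite{RS}. One recent application is the theorem of
Choi and Oum~\cite{ChoiOum} that excluding a forest bounds the linear
rank-width. In~\cite{GKMW} the result is also stated in terms of
\emph{comparability grids}. These are circle graphs (see
Section~\ref{sec:circle}), so that version is a special case of
Theorem~\ref{main}.

As far as we know, the argument of~\cite{GKMW} has been the only proof. It
starts from a theorem of Kwon and Oum~\cite{scattered} that supplies many large
stars. The stars are joined one at a time into a ``constellation'', using a
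``Disentangling Lemma'', which rests on matroid intersection, and a theorem of
Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV}. Constellations shaped like
stars, cliques, and paths are then treated separately. We need none of these
ingredients.

Say that a vertex \emph{splits} a pair of vertices if it is adjacent to exactly
one of the two. Our proof has three steps.
\begin{enumerate}
\item After local complementations, there is a large set $Z$ in which every
pair is split by many vertices (Section~\ref{sec:spread}).
\item After further local complementations, every \emph{two} pairs in $Z$ are
split by a common vertex (Sections~\ref{sec:conn} and~\ref{sec:array}).
\item Ramsey's Theorem arranges these common vertices in a square array. Such
an array yields either all small permutation graphs or all small graphs
(Sections~\ref{sec:array} and~\ref{sec:extract}).
\end{enumerate}
The saving comes from step (2). Its tool, the Splitting Lemma
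(Lemma~\ref{splitting}), connects two \emph{prescribed} pairs through a
\emph{single} vertex, so there is no auxiliary connected graph to grow or to
analyse. The resulting bound on $r$ is enormous, and we claim no quantitative
improvement.

Several ideas are borrowed. From~\cite{GKMW} we take the passage to a
vertex-minor-minimal graph, the reduction to permutation graphs
(Lemma~\ref{perm}), and the removal of one of two vertices with the same
neighbours in a protected set. The last of these opens the proof of the
Disentangling Lemma, and a similar device was used by Geelen and
Oum~\cite{GeelenOum}. Step (1) adapts the description, by Gajarsk\'y,
Hlin\v{e}n\'y, Lokshtanov, Obdr\v{z}\'alek, and Ramanujan~\cite{GHLOR}, of
graphs with few classes of near-twins. The conclusion of step (2) resembles
roundness of matroids~\cite{GGW}, and our arrays are close to the crossings of
Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT}. Everything that we use from
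these papers is proved here.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and $[n]$ denotes $\{1,\ldots,n\}$. Matrices are
over the binary field. We write $A_G$, or just $A$, for the adjacency matrix of
a graph $G$. Thus $w$ splits $\{u,v\}$ when $A(w,u)+A(w,v)=1$. The facts
collected in this section can all be found in Oum~\cite{Oum}.

\subsection*{Vertex-minors}
\emph{Locally complementing} at a vertex $v$ of $G$ produces the graph $G*v$ in
which, for distinct vertices $x$ and $y$,
\begin{equation}
\label{eq:lc}
A_{G*v}(x,y)=A(x,y)+A(x,v)A(y,v).
\end{equation}
Graphs related by a sequence of local complementations are \emph{locally
equivalent}. A \emph{vertex-minor} of $G$ is an induced subgraph of a graph
locally equivalent to $G$. Deleting a vertex commutes with locally
complementing at any other vertex, so the vertex-minor relation is transitive.

For an edge $uv$, let $G\times uv\coloneqq G*u*v*u$. In this graph $u$ and $v$
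have exchanged their neighbours outside $\{u,v\}$, and, for distinct
$x,y\notin\{u,v\}$,
\begin{equation}
\label{eq:pivot}
A_{G\times uv}(x,y)=A(x,y)+A(x,u)A(y,v)+A(x,v)A(y,u);
\end{equation}
see~\cite[Proposition~2.1]{Oum}.

\subsection*{Cut-rank and rank-width}
The \emph{cut-rank} $\rho(X)$ of a set $X\subseteq V(G)$ is the rank of the
submatrix $A[X,V(G)\setminus X]$. Locally equivalent graphs have the same
cut-rank function~\cite[Proposition~2.6]{Oum}. The \emph{rank-width} of $G$,
introduced in~\cite{OumSeymour}, is the least $k$ for which there is a tree,
with leaf set $V(G)$ and all other vertices of degree three, in which the
leaves on either side of any edge form a set of cut-rank at most $k$. (It is
zero if $|V(G)|\le 1$.) By considering a caterpillar we see that, for $k\ge 1$,
the rank-width is at most $k$ whenever $V(G)$ has an ordering all of whose
initial segments have cut-rank at most $k$.

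For disjoint $S,T\subseteq V(G)$, let $\kappa_G(S,T)$ be the least cut-rank of
a set that contains $S$ and is disjoint from $T$. We need two lemmas of Oum,
both of which are also used in~\cite{GKMW}.

\begin{lemma}[{\cite[Lemma~4.4]{Oum}}]
\label{menger}
Let $S$ and $T$ be disjoint sets of vertices of a graph $G$, and let
$u\in V(G)\setminus(S\cup T)$. Let $G'$ be either $G*u$, or $G\times uv$ for a
neighbour $v$ of $u$. Then at least one of $\kappa_{G-u}(S,T)$ and
$\kappa_{G'-u}(S,T)$ equals $\kappa_G(S,T)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~5.3]{Oum}}]
\label{minimal}
Let $r\geq 2$, and let $G$ be a graph of rank-width at least $r$ whose
vertex-minors with fewer vertices all have rank-width less than $r$. If
$X\subseteq V(G)$ and $\rho(X)=k<r$, then $X$ or $V(G)\setminus X$ has at most
$(6^k-1)/5$ elements.
\end{lemma}

\section{Circle graphs}
\label{sec:circle}

A \emph{circle graph} records which pairs among finitely many chords of a
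circle intersect. After a small perturbation the chords have distinct ends.
Reading these ends around the circle gives a word in which each vertex occurs
twice, and two vertices are adjacent exactly when their occurrences alternate.
Reversing the subword between the two occurrences of $x$ changes whether two
letters alternate exactly when each occurs once in that subword. Hence this
reversal is local complementation at $x$.

A \emph{permutation graph} is a graph with two linear orders on its vertex set
such that two vertices are adjacent exactly when the orders agree on them.
Equivalently, it is a circle graph with a word $UV$ in which each vertex occurs
once in $U$ and once in $V$. An example is the $n\times n$ \emph{comparability
grid}, the comparability graph of the product order on $[n]\times[n]$; take the
two lexicographic orders.

The next lemma, and the construction that proves it, are
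from~\cite[Section~3]{GKMW}.

\begin{lemma}
\label{perm}
Each $n$-vertex circle graph is a vertex-minor of some permutation graph with
$3n$ vertices.
\end{lemma}

\begin{proof}
Write a word for the graph as $U\,|\,V$, where the bar is only a marker and $V$
is initially empty. If a letter $v$ occurs twice in $U$, write $U=U_1vU_2$,
take two new letters $x$ and $y$, and pass to the word
\[
U_1\,x\,y\,U_2\;|\;y\,v\,x\,V .
\]
Locally complementing at $x$ and then at $y$ turns this into
$U_1\,x\,v\,y\,U_2\,y\,x\,V$, and deleting $x$ and $y$ then recovers $UV$. In
the new word each of $v$, $x$, and $y$ occurs once on each side of the bar, and
no other letter has changed sides. After $n$ such steps we have the required
permutation graph.
\end{proof}

\section{Connectivity}
\label{sec:conn}

In this section we prove the Splitting Lemma. Fix a set $X\subseteq V(G)$. The
\emph{trace} of a vertex is its set of neighbours in $X$, and two distinct
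vertices outside $X$ with the same trace are \emph{twins}. For twins $u$ and
$v$ define
\[
G\circ uv\coloneqq
\begin{cases}
G\times uv & \text{if $uv$ is an edge,}\\
G*u*v & \text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{twins}
In passing from $G$ to $G\circ uv$, each vertex outside $\{u,v\}$ that splits
$\{u,v\}$ has the trace of $u$ added to its own, modulo two. All other traces
are unchanged. In particular $(G\circ uv)[X]=G[X]$.
\end{lemma}

\begin{proof}
The traces of $u$ and $v$ are either untouched or exchanged. Let $x\in X$ and
$y\notin\{x,u,v\}$. Since $A(x,u)=A(x,v)$, both~\eqref{eq:lc}
and~\eqref{eq:pivot} show that $A(x,y)$ changes by
$A(x,u)\bigl(A(y,u)+A(y,v)\bigr)$. Finally, no vertex of $X$ splits $\{u,v\}$.
\end{proof}

\begin{lemma}[Splitting Lemma]
\label{splitting}
Let $X$ be a set of vertices of a graph $G$, and let $P$ and $Q$ be pairs
contained in $X$. Let $S$ and $T$ consist of the vertices outside $X$ that
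split $P$ and $Q$, respectively. Suppose that $S\cap T=\emptyset$ and
$\kappa_G(S,T)>3\cdot 2^{|X|}$. Then $G$ is locally equivalent to a graph
$\tilde G$, with $\tilde G[X]=G[X]$, in which some vertex outside $X$ splits
both $P$ and $Q$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Let $R\coloneqq V(G)\setminus(X\cup S\cup T)$.

Suppose that $R$ contains twins $u$ and $v$. As $u$ splits neither $P$ nor $Q$,
Lemma~\ref{twins} shows that both $G-u$ and $(G\circ uv)-u$ have the same
subgraph on $X$, and the same sets $S$ and $T$, as $G$. The second of these
graphs is either $(G\times uv)-u$ or locally equivalent to $(G*u)-u$. So, by
Lemma~\ref{menger}, one of the two has the same value of $\kappa(S,T)$ as $G$.
Apply induction to that graph, and perform the resulting local complementations
in $G$ or $G\circ uv$, as appropriate.

We may therefore assume that $|R|\le 2^{|X|}$. Then $A[S,T]$ has rank at least
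$\rho(S)-|X|-|R|>2^{|X|}$, so it has more than $2^{|X|}$ distinct rows. Hence
there are twins $u,v\in S$ and a vertex $w\in T$ that splits $\{u,v\}$. In $G$,
the vertex $u$ splits $P$ but not $Q$, and $w$ splits $Q$ but not $P$. By
Lemma~\ref{twins}, $w$ splits both pairs in $G\circ uv$.
\end{proof}

\section{Finding a spread set}
\label{sec:spread}

A set $Z\subseteq V(G)$ is \emph{$t$-spread} if each pair in $Z$ is split by at
least $t$ vertices of $G$; that is, the rows of $A$ indexed by $Z$ pairwise
differ in at least $t$ positions. We show that large rank-width gives large
spread sets. Paths are the basic case; compare Kwon and Oum~\cite{prime}.

\begin{lemma}
\label{path}
For positive integers $m$ and $t$, the path on $2tm$ vertices is locally
equivalent to a graph with a $t$-spread set of size $m$.
\end{lemma}

\begin{proof}
Let the path be $v_1,\ldots,v_{2tm}$, and locally complement at its vertices in
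this order. By induction, when the turn of $v_k$ comes, $v_k$ is adjacent to
all earlier vertices, and each later vertex still has its original neighbours.
So, for $i<j$, the edge $v_iv_j$ is present at step $j$ and is toggled at each
later step. At the end it is present exactly when $j$ is even. Thus, if $i<j<k$
with $j$ odd and $k$ even, then $v_j$ splits $\{v_i,v_k\}$. It follows that
$\{v_{2t},v_{4t},\ldots,v_{2tm}\}$ is $t$-spread.
\end{proof}

The next lemma is Gaussian elimination. For more general results on undoing
perturbations of low rank, see~\cite{EP,ChoiOum}.

\begin{lemma}
\label{eliminate}
Let $G$ and $G_0$ be graphs with the same vertex set, and let $F$ be a
symmetric matrix that agrees with $A_G+A_{G_0}$ off the diagonal. Let $W$ be a
set of isolated vertices of $G_0$ such that each non-zero row of $F$ equals a
row indexed by $W$. Then $G_0-W$ is a vertex-minor of $G$.
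\end{lemma}

\begin{proof}
We use induction on $|W|$. If $F=0$ then $G=G_0$, so assume that $F\ne0$. Off
the diagonal, $F$ and $A_G$ agree in the rows indexed by $W$. If $F(w,w)=1$ for
some $w\in W$, replace $G$ by $G*w$ and $F(x,y)$ by
\[
F(x,y)+F(x,w)F(y,w).
\]
Otherwise, since $F$ is symmetric and non-zero, there are distinct $v,w\in W$
with $F(v,w)=1$. In this case replace $G$ by $G\times vw$ and $F(x,y)$ by
\[
F(x,y)+F(x,v)F(y,w)+F(x,w)F(y,v).
\]
In both cases $F$ stays symmetric, equal rows stay equal, zero rows stay zero,
and the rows of the one or two vertices used become zero. Delete those vertices
from $G$, $G_0$, $F$, and $W$. By~\eqref{eq:lc} and~\eqref{eq:pivot} the
hypotheses still hold, and induction applies.
\end{proof}

\begin{lemma}
\label{spread}
For all positive integers $m$ and $t$ there is an integer
$r_{\ref{spread}}(m,t)$ such that each graph of at least this rank-width is
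locally equivalent to a graph with a $t$-spread set of size $m$.
\end{lemma}

\begin{proof}
Set
\[
\ell\coloneqq 2tm,\quad q\coloneqq m2^m,\quad s\coloneqq t(\ell+q),\quad
r_{\ref{spread}}(m,t)\coloneqq qs+q+t^{\ell}+1 .
\]
Let $G$ have rank-width at least $r_{\ref{spread}}(m,t)$, and let $Z$ be a
maximal $t$-spread set in $G$. We may assume that $|Z|<m$. By maximality, for
each vertex $u$ there is $z_u\in Z$ such that the rows of $u$ and $z_u$ differ
in fewer than $t$ positions. Define $F(u,v)\coloneqq A(z_u,v)$, so that each
row of $A+F$ has fewer than $t$ ones.

Partition $V(G)$ into at most $q$ parts, classifying each vertex $u$ by $z_u$
and by its neighbours in $Z$. Then $F(u,v)$ depends only on the parts
containing $u$ and $v$; in particular $F$ has rank at most $q$. Let $U$ be the
union of the parts of size at least $s$.

The matrix $F[U,U]$ is symmetric. For otherwise there are parts
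$C,C'\subseteq U$ such that, for all $u\in C$ and $v\in C'$, one of the entries
$(u,v)$ and $(v,u)$ of $A+F$ is one. This gives $|C||C'|<t(|C|+|C'|)$, which is
impossible because $|C|,|C'|\ge 2t$. So there is a graph $G_0$ on $U$ whose
adjacency matrix agrees with $A+F$ off the diagonal. Its degrees are less
than~$t$.

\begin{claim}
$G_0$ has an induced path $L$ on $\ell$ vertices.
\end{claim}

\begin{proof}
If not, each component of $G_0$ has diameter less than $\ell$, and hence at
most $t^\ell$ vertices. Order $V(G)$ so that each of these components is an
interval, and let $X$ be an initial segment. From $A[X,V(G)\setminus X]$ delete
the at most $qs$ rows and columns outside $U$, and then add the corresponding
submatrix of $F$. The result is a submatrix of $A_{G_0}$ whose non-zero rows
all belong to one component. Thus $\rho(X)\le qs+q+t^\ell$ for every initial
segment $X$, contrary to the rank-width of $G$.
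\end{proof}

Choose a set $W$ greedily, with one vertex from each part in $U$, so that no
vertex of $W$ is equal or adjacent in $G_0$ to a vertex of $L$ or to an earlier
choice. This is possible since fewer than $t(\ell+q)=s$ vertices are forbidden
at each step. Lemma~\ref{eliminate}, applied to the restrictions of $G$, $G_0$,
and $F$ to $V(L)\cup W$, shows that $L$ is a vertex-minor of $G$. A $t$-spread
set of an induced subgraph is $t$-spread in the whole graph, so
Lemma~\ref{path} completes the proof.
\end{proof}

\section{Building an array}
\label{sec:array}

We now apply the Splitting Lemma repeatedly to a spread set. In each round the
protected set $X$ holds the vertices found so far, together with enough other
vertices to keep the set spread for the remaining rounds.

\begin{lemma}
\label{common}
For each integer $m\ge 2$ there is an integer $r_{\ref{common}}(m)$ such that
each graph of at least this rank-width has a vertex-minor with a set $Z$ of $m$
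vertices in which, for any two pairs $P,Q\subseteq Z$, some vertex outside $Z$
splits both $P$ and $Q$.
\end{lemma}

\begin{proof}
Let $N\coloneqq\binom m2^2$ and $t_N\coloneqq1$. For $i=N,\ldots,1$ in turn,
set
\[
x_i\coloneqq m+N+m^2t_i,\qquad k_i\coloneqq 3\cdot 2^{x_i},\qquad
t_{i-1}\coloneqq x_i+6^{k_i}+1 .
\]
Let $r=r_{\ref{common}}(m)\coloneqq\max(t_0,\,r_{\ref{spread}}(m,t_0))$, and
note that $k_i<r$ for all $i$.

Given a graph of rank-width at least $r$, let $G$ be a vertex-minor with as few
vertices as possible that still has rank-width at least $r$. By
Lemma~\ref{spread}, $G$ is locally equivalent to a graph $G_0$ with a
$t_0$-spread set $Z$ of size $m$. List all choices of two pairs in $Z$ as
$(P_1,Q_1),\ldots,(P_N,Q_N)$. We construct graphs $G_1,\ldots,G_N$, each
locally equivalent to $G$, such that in $G_i$
\begin{itemize}
\item[$(i)$] the set $Z$ is $t_i$-spread, and
\item[$(ii)$] for each $j\le i$, some vertex outside $Z$ splits both $P_j$ and
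$Q_j$.
\end{itemize}
Then $G_N$ is the required vertex-minor.

Given $G_{i-1}$, let $X$ consist of $Z$, one vertex as in $(ii)$ for each
$j<i$, and, for each pair in $Z$, some $t_i$ vertices that split it. Then
$|X|\le x_i$. Any graph that agrees with $G_{i-1}$ on $X$ satisfies $(i)$, and
satisfies $(ii)$ for $j<i$.

Let $S$ and $T$ consist of the vertices outside $X$ that split $P_i$ and $Q_i$,
respectively, in $G_{i-1}$. If $S$ meets $T$, take $G_i\coloneqq G_{i-1}$.
Otherwise, since $|S|,|T|\ge t_{i-1}-x_i>6^{k_i}$ and $G_{i-1}$ has the same
cut-rank function as $G$, Lemma~\ref{minimal} gives
$\kappa_{G_{i-1}}(S,T)>k_i\geq 3\cdot2^{|X|}$. Now Lemma~\ref{splitting}
provides $G_i$.
\end{proof}

\begin{definition}[Arrays]
An \emph{$n$-array} in a graph consists of distinct vertices $a_i$, $b_j$, and
$v_{ij}$, for $i,j\in[n]$, and functions $\alpha$, $\beta$, and $\gamma$ with
values in the binary field, such that $\alpha$ and $\beta$ are non-constant
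functions on $\{-1,0,1\}$ and, for all $i,j,k,l\in[n]$,
\begin{align*}
A(a_k,v_{ij})&=\alpha(\sgn(k-i)),\\
A(b_l,v_{ij})&=\beta(\sgn(l-j)),\\
A(v_{kl},v_{ij})&=\gamma(\sgn(k-i),\,\sgn(l-j)).
\end{align*}
We call $v_{ij}$ the \emph{entry} in \emph{row} $i$ and \emph{column} $j$.
\end{definition}

Nothing is assumed about the edges among the vertices $a_i$ and $b_j$. Since
$A$ is symmetric, the edges between entries are described by four values:
$\gamma(0,1)$ within rows, $\gamma(1,0)$ within columns, and $\gamma(1,1)$ and
$\gamma(1,-1)$ for all other pairs.

To obtain an array we use the hypergraph form of Ramsey's
Theorem~\cite{Ramsey}.

\begin{ramseythm}
For all positive integers $k$, $c$, and $n$ there is an integer $R(k,c,n)$ such
that, however the $k$-subsets of a set of this size are coloured with $c$
colours, some $n$-subset has all of its $k$-subsets coloured alike.
\end{ramseythm}

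\begin{lemma}
\label{array}
For each integer $n\ge 2$ there is an integer $r_{\ref{array}}(n)$ such that
each graph of at least this rank-width has a vertex-minor containing an
$n$-array.
\end{lemma}

\begin{proof}
Set $c\coloneqq 2^{8\cdot70+70^2}$ and
$r_{\ref{array}}(n)\coloneqq r_{\ref{common}}(R(8,c,4n+8))$. Take the
vertex-minor and the set $Z$ given by Lemma~\ref{common}, and order $Z$
linearly. For each $4$-subset $D$ of $Z$, choose a vertex $v_D\notin Z$ that
splits both the first two and the last two elements of $D$.

Colour each $8$-subset $Y$ of $Z$ by the list of all values $A(z,v_D)$ and
$A(v_{D'},v_{D})$, where $z\in Y$ and $D,D'$ are $4$-subsets of $Y$, and where
elements are named by their positions in $Y$. There are at most $c$ colours.
Take a monochromatic set of size $4n+8$, and let its first $4n$ elements be
\[
a_1<a_1'<\cdots<a_n<a_n'<b_1<b_1'<\cdots<b_n<b_n' .
\]
Any set of at most eight of these can be padded to an $8$-set using the last
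eight elements. So, among these $4n$ elements, $A(z,v_D)$ depends only on the
position of $z$ relative to the elements of $D$, and $A(v_{D'},v_{D})$ depends
only on the relative positions of the elements of $D$ and $D'$.

Let $v_{ij}\coloneqq v_D$ for $D=\{a_i,a_i',b_j,b_j'\}$. Then a function
$\gamma$ as in the definition exists, and there are functions $\alpha$ and
$\alpha'$ with
\[
A(a_k,v_{ij})=\alpha(\sgn(k-i))\quad\text{and}\quad
A(a'_k,v_{ij})=\alpha'(\sgn(k-i)).
\]
For $k\ne i$, the elements $a_k$ and $a'_k$ have the same position relative to
$D$, so $\alpha$ and $\alpha'$ agree at $\pm1$. They differ at $0$ because
$v_{ij}$ splits $\{a_i,a_i'\}$. Hence one of them is non-constant, and after
exchanging the names $a_k$ and $a_k'$ for all $k$ if necessary, we may assume
that $\alpha$ is. The same argument applies to the vertices $b_l$ and $b'_l$.
Finally, $v_{ij}$ splits $\{a_k,a_k'\}$ only for $k=i$ and splits
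$\{b_l,b_l'\}$ only for $l=j$, so the entries are distinct.
\end{proof}

\section{Extracting a circle graph}
\label{sec:extract}

It remains to find circle graphs in arrays. When there are no edges between the
entries, we can find all graphs.

\begin{lemma}
\label{coclique}
If a graph $G$ contains a $3n^2$-array whose entries are pairwise non-adjacent,
then every $n$-vertex graph is isomorphic to a vertex-minor of $G$.
\end{lemma}

\begin{proof}
Let $I\coloneqq\{2,5,\ldots,3n^2-1\}$, $X\coloneqq\{a_k:k\in I\}$, and
$Y\coloneqq\{b_l:l\in I\}$. Fix $k,l\in I$. As $\alpha$ is non-constant, there
are $i,i'\in\{k-1,k,k+1\}$ such that $a_k$ is complete to one of the rows $i$
and $i'$ and has no neighbour in the other. No other vertex of $X$
distinguishes these two rows. Choose columns $j$ and $j'$ for $b_l$ in the same
way.

Locally complement at $v_{ij}$, $v_{ij'}$, $v_{i'j}$, and $v_{i'j'}$. No edge
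incident with an entry changes. For distinct $x,y\in X\cup Y$, the value
$A(x,y)$ changes by the sum of $A(x,v)A(y,v)$ over these four entries $v$. If
$x,y\in X$ or $x,y\in Y$, then the terms cancel in pairs. If $x\in X$ and
$y\in Y$, then the sum is
\[
\bigl(A(x,v_{ij})+A(x,v_{i'j})\bigr)\bigl(A(y,v_{ij})+A(y,v_{ij'})\bigr),
\]
which is one exactly when $x=a_k$ and $y=b_l$. So within $X\cup Y$ we have
toggled only $a_kb_l$. By repeating this, we can prescribe the edges between
$X$ and $Y$ freely, without changing $G[X]$ or $G[Y]$.

Now let $H$ be any graph on an $n$-element set $X_0\subseteq X$. Let
$e_1,\ldots,e_p$ be the pairs on which $H$ and $G[X_0]$ disagree, and choose
distinct $y_1,\ldots,y_p\in Y$. We will locally complement at $y_1,\ldots,y_p$
in turn. This produces $H$ provided that, for each $i$, the neighbourhood of
$y_i$ in $X_0$ is $e_i$ when its turn comes. If this holds at all earlier
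turns, then that neighbourhood is the initial one plus, modulo two, the pairs
$e_j$ with $j<i$ for which $y_j$ was adjacent to $y_i$ at turn $j$. Which
indices $j$ occur here depends only on $G[Y]$. So we can prescribe the initial
neighbourhoods to meet the condition.
\end{proof}

\begin{lemma}
\label{extract}
If a graph $G$ contains a $(12n^2+1)$-array, then every $n$-vertex circle graph
is isomorphic to a vertex-minor of $G$.
\end{lemma}

\begin{proof}
Suppose first that $\gamma(1,1)\ne\gamma(1,-1)$, and consider a permutation
graph on $3n$ vertices. Send the vertex that has positions $i$ and $j$ in the
two orders to $v_{ij}$ if $\gamma(1,1)=1$, and to $v_{i,3n+1-j}$ otherwise.
This embeds the permutation graph as an induced subgraph of $G$, and
Lemma~\ref{perm} finishes this case.

So assume that $\gamma(1,1)=\gamma(1,-1)$. We reduce to Lemma~\ref{coclique} by
removing the edges between entries.

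Let $N\coloneqq12n^2+1$, and restrict the array to indices less than $N$. If
$\gamma(1,1)=1$, locally complement at $v_{NN}$, which is adjacent to all of
the remaining entries. This complements the graph on those entries, and adds
the constants $\alpha(-1)$ and $\beta(-1)$ to $\alpha$ and $\beta$,
respectively. In either case we now have a $12n^2$-array with
$\gamma(1,1)=\gamma(1,-1)=0$.

Next consider any $2p$-array with $\gamma(1,1)=\gamma(1,-1)=0$. We claim that
some locally equivalent graph has a $p$-array in which $\gamma(0,1)=0$ and the
other three values of $\gamma$ are unchanged. Restrict the array to indices in
$[p]$. If $\gamma(0,1)=0$ we are done. Otherwise let
$a_k'\coloneqq v_{k,p+k}$ for $k\in[p]$. These vertices are pairwise
non-adjacent and, for $i,j,k,l\in[p]$, the vertex $a'_k$ is adjacent to
$v_{ij}$ exactly when $k=i$, while $A(b_l,a'_k)=\beta(-1)$. Locally complement
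at each of $a'_1,\ldots,a'_p$. This removes the edges within rows, changes no
other edge between the remaining entries, and adds the constant $\beta(-1)$ to
$\beta$. Taking $a'_1,\ldots,a'_p$ in place of $a_1,\ldots,a_p$ gives the
claimed array.

Apply this with $p=6n^2$, and then, with rows and columns interchanged, with
$p=3n^2$. We obtain a $3n^2$-array whose entries are pairwise non-adjacent, so
Lemma~\ref{coclique} applies.
\end{proof}

We finish by restating and proving the theorem.

\begin{mainagain}
For every circle graph $H$ there is an integer $r$ such that all graphs of
rank-width at least $r$ have a vertex-minor isomorphic to $H$.
\end{mainagain}

\begin{proof}
We may assume that $n\coloneqq|V(H)|\ge1$. Take
$r\coloneqq r_{\ref{array}}(12n^2+1)$. By Lemma~\ref{array}, a graph of
rank-width at least $r$ has a vertex-minor containing a $(12n^2+1)$-array. By
Lemma~\ref{extract}, this in turn has a vertex-minor isomorphic to~$H$.
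\end{proof}

\end{document}
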